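\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\D}{\mathbb D}
\newcommand{\Hp}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\bfu}{\mathbf u}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Gromov compactness from a grid]
{Gromov compactness for holomorphic discs from a grid of marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
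We give a short proof of the theorem of Frauenfelder and Zehmisch that
bounded sequences of holomorphic discs with totally real boundary values
and bounded energy subconverge to stable maps. All bubbles are located in
one step, by a rectangular grid that divides the energy into small
portions. The only results on holomorphic curves that we quote are local
elliptic regularity and local compactness under a gradient bound.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

To use a moduli space of holomorphic discs one has to know how its
elements degenerate. An energy bound does not control the gradient, and
since the work of Sacks--Uhlenbeck \cite{su} and Gromov \cite{gromov} it is
known that spheres and discs split off in the limit. For Lagrangian
boundary values Frauenfelder \cite{fr} described the limit as a stable map
in the sense of Kontsevich \cite{ko}.

In filling problems the boundary condition is merely totally real.
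Compactness theorems for this situation are due to Ye \cite{ye} and, in
terms of nodal surfaces, to Ivashkovich--Shevchishin \cite{is99,is02},
Ivashkovich--Sukhov \cite{isu}, and Fuchs \cite{fu}. The version for bubble
trees was proved by Frauenfelder and Zehmisch \cite{fz}. They construct a
second symplectic form near the boundary condition in order to have an
isoperimetric inequality. They then analyse a bubble point by the soft
rescaling of Hofer and Salamon, cf.\ \cite[Section 4.7]{ms}, in cases that
depend on how fast the bubble approaches the boundary. For the induction
that assembles the tree, and for the homotopy class, they refer to
\cite{fr}.

The purpose of this article is to prove their theorem without searching
for bubbles. View a disc $u$ as a map on the upper half-plane. Cut the
half-plane by vertical lines into pieces of small energy, do the same by
horizontal lines, and let $P$ be the set of crossing points. A ball that
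stays away from $P$ misses one of the two families of lines, so it has
small energy. Hence
\[
\dist(z,P)\,|\rmd u(z)|\quad\text{is small for every }z.
\]
The number of points of $P$ depends on the energy bound alone. For a
sequence of discs the tree and all rescalings can therefore be read off
from the way in which these points cluster. There is no iterated
rescaling, and we need neither an isoperimetric inequality nor hyperbolic
metrics nor a moduli space of curves.

To our knowledge the grid has not been used for this purpose. The other
ingredients have precedents. Gradient bounds relative to a finite set of
points are usually reached by adding points one bubble at a time, see
\cite{behwz}, and \cite{dhr,la} for other equations. The closest results
for a single holomorphic curve are those of Groman \cite{groman}, who
selects maximal long necks, and of Swaminathan \cite{sw}, who makes the
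bubbling argument for spheres quantitative. In the terminology of
Haussler--Welzl \cite{hw} the grid is an $\eps$-net for rectangles. The
tree of clusters is the one that underlies the compactification of
configuration spaces by Fulton--MacPherson \cite{fm}. Decay on long
cylinders and strips without a symplectic form, and its use for removing
singularities, are due to Ivashkovich--Shevchishin \cite{is99,is02}. We
prove a pointwise version by comparison with the linear equation, in the
manner of Simon \cite{si}. Contracting unstable components and recovering
the homotopy class from thin necks are standard, cf.\
\cite[Chapter 5]{ms} and \cite{fr}.

\subsection{Statement of the theorem}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$ with a tamed
almost complex structure $J$. Let $L\subset M$ be a {\bf totally real}
submanifold, that is, $TM|_L=TL\oplus JTL$. Neither $M$ nor $L$ has to be
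compact. We write $\Hp$ for the closed upper half-plane and identify the
closed disc with $\D=\Hp\cup\infty\subset\CP$. A {\bf holomorphic disc} is
a smooth map $u\colon(\D,\partial\D)\to(M,L)$ whose differential is complex
linear. A {\bf holomorphic sphere} is such a map $\CP\to M$.

We use the $J$-invariant metric obtained by symmetrising
$\omega(\,\cdot\,,J\,\cdot\,)$. In a conformal coordinate $x+\rmi y$ the
operator norm of $\rmd u$ is $|\rmd u|=|u_x|=|u_y|$. The {\bf energy} of
$u$ on a set $A$ is
\[
E(u;A)=\int_Au^*\omega=\int_A|\rmd u|^2,
\]
where $A$ is tacitly intersected with the domain of $u$. The energy on the
whole domain is $E(u)$. A sequence $u^\nu$ of holomorphic discs is
{\bf bounded} if there are compact sets $K_M\subset M$ and $K_L\subset L$
with $u^\nu(\D)\subset K_M$ and $u^\nu(\partial\D)\subset K_L$ for all
$\nu$.

\begin{thm}[Frauenfelder--Zehmisch]\label{main}
Let $u^\nu$ be a bounded sequence of holomorphic discs with
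$\sup_\nu E(u^\nu)<\infty$.
\begin{itemize}
\item[(i)] A subsequence Gromov converges to a stable map of genus zero
with connected boundary.
\item[(ii)] If $u^\nu$ Gromov converges to a stable map $\bfu$, then $u^\nu$
lies in the relative homotopy class of $\bfu$ for all large $\nu$.
\end{itemize}
\end{thm}

The next two subsections recall the definitions of \cite{fr,fz}.
Section~\ref{sec:local} contains the analysis, Section~\ref{sec:grid}
constructs the tree, and Section~\ref{sec:necks} completes the proof.
Some extensions are listed in Section~\ref{sec:general}.

\subsection{Stable maps}\label{subsec:stable}

Let $T$ be a finite tree with vertex set $V$. A {\bf tree of maps} $\bfu$
assigns to each $\alpha\in V$ a holomorphic disc or sphere
$u_\alpha\colon\Sigma_\alpha\to M$, and to each edge $\{\alpha,\beta\}$ two
{\bf nodal points} $z_{\alpha\beta}\in\Sigma_\alpha$ and
$z_{\beta\alpha}\in\Sigma_\beta$, subject to these rules:
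\begin{itemize}
\item The nodal points on $\Sigma_\alpha$ are pairwise distinct. They form
a set $Z_\alpha$.
\item The discs are the vertices of a non-empty subtree.
\item The point $z_{\alpha\beta}$ lies on the boundary of $\Sigma_\alpha$
if and only if both $\alpha$ and $\beta$ are discs.
\end{itemize}
There is also a {\bf degenerate case}, in which the boundary has shrunk to
a point. Then there are no discs, and one sphere $\alpha$ is {\bf pointed}:
it satisfies $u_\alpha(\infty)\in L$, and $\infty$ is not a nodal point but
is added to $Z_\alpha$.

In either case $\bfu$ is a {\bf stable map} of genus zero with connected
boundary if the following holds:
\begin{itemize}
\item {\bf (Matching):} $u_\alpha(z_{\alpha\beta})=u_\beta(z_{\beta\alpha})$
for every edge.
\item {\bf (Stability):} If $u_\alpha$ is constant, then $\#Z_\alpha\geq3$,
or $\alpha$ is a disc with two nodal points of which at least one is
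interior.
\end{itemize}
A single constant disc has to be admitted as well, since otherwise a
sequence of constant discs would have no limit. We use this convention
only when almost all $u^\nu$ are constant.

Let $T_{\alpha\beta}$ be the component containing $\beta$ of the tree with
the edge $\{\alpha,\beta\}$ removed. Put
\[
E(\bfu)=\sum_{\gamma\in V}E(u_\gamma),\qquad
E_{\alpha\beta}(\bfu)=\sum_{\gamma\in T_{\alpha\beta}}E(u_\gamma).
\]

By (Matching), $\bfu$ is a continuous map on the surface $\Sigma$ obtained
by gluing the $\Sigma_\alpha$ at the nodal points. Its {\bf relative
homotopy class} is the class of the connected sum of the $u_\alpha$ among
maps $(\D,\partial\D)\to(M,L)$. It is represented by $\bfu\circ\sigma$ for
any {\bf pinching map} $\sigma\colon\D\to\Sigma$. Such a map collapses a
circle to each interior node and an arc with ends on $\partial\D$ to each
boundary node, and is an orientation preserving homeomorphism elsewhere. In
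the degenerate case one first attaches a constant disc to the pointed
sphere at $\infty$. This amounts to viewing that sphere as $\D/\partial\D$.

\subsection{Gromov convergence}\label{subsec:conv}

Let $D_\eps(z)\subset\CP$ be the open disc of radius $\eps$ in the round
metric, for which $\D$ is a hemisphere. Given M\"obius transformations
$\varphi^\nu_\alpha$ that preserve $\Sigma_\alpha$, write
\[
u^\nu_\alpha=u^\nu\circ\varphi^\nu_\alpha,\qquad
\varphi^\nu_{\alpha\beta}=(\varphi^\nu_\alpha)^{-1}\circ\varphi^\nu_\beta,
\qquad
D^\nu_{\alpha\beta}(\eps)=\varphi^\nu_\alpha\big(D_\eps(z_{\alpha\beta})\big).
\]
The sequence $u^\nu$ {\bf Gromov converges} to $\bfu$ if the
$\varphi^\nu_\alpha$ can be chosen such that, for all vertices and edges:
\begin{itemize}
\item {\bf (Rescaling):} $\varphi^\nu_{\alpha\beta}\to z_{\alpha\beta}$ in
$C^\infty_\loc$ on $\CP\setminus\{z_{\beta\alpha}\}$.
\item {\bf (Map):} $u^\nu_\alpha\to u_\alpha$ in $C^\infty_\loc$ on
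$\Sigma_\alpha\setminus Z_\alpha$.
\item {\bf (Energy):}
$\lim_{\eps\to0}\lim_{\nu\to\infty}E\big(u^\nu;D^\nu_{\alpha\beta}(\eps)\big)
=E_{\alpha\beta}(\bfu)$.
\item {\bf (Pointed):} If $\alpha$ is a pointed sphere, then
$\varphi^\nu_\alpha$ eventually maps each compact subset of $\C$ into the
interior of $\D$, and
$\lim_{\eps\to0}\lim_{\nu\to\infty}E\big(u^\nu_\alpha;D_\eps(\infty)\big)=0$.
\end{itemize}
Note that (Rescaling) is equivalent to
\begin{equation}\label{eq:cover}
D^\nu_{\alpha\beta}(\eps)\cup D^\nu_{\beta\alpha}(\eps)=\CP
\qquad\text{for each $\eps>0$ and all large $\nu$.}
\end{equation}
In \cite{fz} it is required only on
$\Sigma_\beta\setminus\{z_{\beta\alpha}\}$. This is the same condition: if
both vertices are discs, reflect in the real axis, and if one is a sphere,
use the symmetry of \eqref{eq:cover}.


\section{Local estimates}\label{sec:local}

Fix $K_M$ and $K_L$. From Section~\ref{subsec:small} on, holomorphic maps
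into $M$ have their values in $K_M$ and their boundary values in $K_L$, and
constants may depend on these sets. We write
$B_r(z)=\{\zeta\in\Hp:|\zeta-z|<r\}$. The boundary of this surface is
$B_r(z)\cap\R$, which may be empty.

\subsection{Elliptic regularity}

We quote two facts from \cite[Theorems B.4.1 and B.4.2]{ms}. They concern
an arbitrary almost complex manifold $(M,J)$, a totally real submanifold
$L$, and a Riemann surface $\Omega$, possibly with boundary.
\begin{itemize}
\item {\bf (Regularity):} A $J$-holomorphic map
$(\Omega,\partial\Omega)\to(M,L)$ of class $W^{1,p}_\loc$, $p>2$, is smooth.
\item {\bf (Compactness):} Let $J_k\to J$ in $C^\infty_\loc$. Let $w_k$ be
$J_k$-holomorphic maps with boundary values in $L$, defined on open sets
that exhaust $\Omega$. Suppose that on each compact subset of $\Omega$ the
$\rmd w_k$ are uniformly bounded, the values stay in a compact subset of
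$M$, and the boundary values stay in a compact subset of $L$. Then a
subsequence converges in $C^\infty_\loc$, up to the boundary.
\end{itemize}
By the Arzel\`a--Ascoli theorem these are statements in a single chart, so
it does not matter whether $L$ is closed in $M$.

\subsection{Small energy}\label{subsec:small}

The following weak form of the mean value inequality is all we need. The
proof is the usual choice of a point of almost maximal gradient, cf.\
\cite{sch}.

\begin{lem}\label{lem:small}
For each $\eta>0$ there is $\hbar(\eta)>0$ such that every holomorphic map
$w$ on $B_r(z)$ with $E(w)\leq\hbar(\eta)$ satisfies $r|\rmd w(z)|\leq\eta$.
\end{lem}

\begin{proof}
Otherwise there are maps $w_k$ on $B_{r_k}(z_k)$ with $E(w_k)\to0$ and
$r_k|\rmd w_k(z_k)|>\eta$. After decreasing $r_k$ slightly, $w_k$ is defined
on the closed ball. Let $\zeta_k$ be a maximum point of
$(r_k-|\zeta-z_k|)\,|\rmd w_k(\zeta)|$, and put
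\[
\rho_k=r_k-|\zeta_k-z_k|,\qquad m_k=|\rmd w_k(\zeta_k)|,\qquad
h_k=m_k\im\zeta_k.
\]
Then $\rho_km_k>\eta$, and $|\rmd w_k|\leq2m_k$ on $B_{\rho_k/2}(\zeta_k)$.
So $v_k(\zeta)=w_k(\re\zeta_k+\zeta/m_k)$ satisfies $|\rmd v_k|\leq2$ on
$B_{\eta/2}(\rmi h_k)$ and $|\rmd v_k(\rmi h_k)|=1$. We may assume
$h_k\to h\in[0,\infty]$. Apply (Compactness) to $v_k$ on
$B_{\eta/3}(\rmi h)$ if $h<\infty$, and to $v_k(\,\cdot+\rmi h_k)$ on
$\{|\zeta|<\eta/2\}$ if $h=\infty$. The limit is non-constant and has zero
energy, which is absurd.
\end{proof}

Letting $r\to\infty$ shows that a non-constant holomorphic disc has energy
greater than $\hbar(1)$.

\subsection{Long cylinders and strips}

Let $S$ be $\R/2\pi\Z$ or $[0,\pi]$. The surface $(a,b)\times S$, where
$-\infty\leq a<b\leq\infty$, has the conformal coordinate $s+\rmi t$ and the
boundary $(a,b)\times\partial S$.

\begin{lem}\label{lem:decay}
There are $\delta>0$ and $\kappa\in(0,1)$ such that every holomorphic map
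$w$ on $(a,b)\times S$ with $m:=\sup|\rmd w|\leq\delta$ satisfies
\[
|\rmd w(s,t)|\leq2m\,\rme^{-\kappa\min\{s-a,\,b-s\}}.
\]
\end{lem}

\begin{proof}
We claim that for some $k\in\N$ every $w$ on $(-k,k)\times S$ with
$m\leq k^{-2}$ satisfies $|\rmd w|\leq m/2$ on $\{0\}\times S$. Repeated
application of the claim gives $|\rmd w(s,t)|\leq2^{-j}m$ whenever
$\min\{s-a,b-s\}\geq jk$. This is the lemma with $\delta=k^{-2}$ and
$\kappa=(\ln2)/k$.

Suppose that for each $k$ there is a counterexample $w_k$, with
$0<m_k\leq k^{-2}$. The diameters of the images tend to zero. Along a
subsequence $S$ is fixed and the images shrink to a point $q$, which lies in
$K_L$ if $S=[0,\pi]$. Choose a chart onto $\C^n$ in which $q=0$ and
$J(0)=\rmi$. If $S=[0,\pi]$, arrange also that $L$ corresponds to $\R^n$.
This is possible because $L$ is totally real. The maps
\[
f_k=\frac{w_k-w_k(0)}{m_k}
\]
have boundary values in $\R^n$. They are holomorphic for the structures
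$J_k(x)=J(w_k(0)+m_kx)$, which converge to $\rmi$. Moreover, $f_k(0)=0$,
the derivatives $\rmd f_k$ are uniformly bounded, and their maximum over
$\{0\}\times S$ is bounded away from zero.

By (Compactness) a subsequence converges to a non-constant holomorphic map
$f\colon\R\times S\to\C^n$ with bounded derivative and real boundary values.
Lifting to the universal cover of the cylinder, or reflecting in the two
boundary lines of the strip, turns $f$ into an entire map of period
$2\pi\rmi$. By Liouville's theorem $f'$ is constant, and by periodicity it
is zero. This is a contradiction.
\end{proof}

Integration gives a constant $\Lambda$, depending only on $\kappa$, such
that in the situation of the lemma
\begin{equation}\label{eq:decay}
\begin{split}
\diam w\big((a,b)\times S\big)&\leq\Lambda m,\\
E\big(w;(a+\tau,b-\tau)\times S\big)&\leq\Lambda m^2\rme^{-2\kappa\tau}
\qquad\text{for all }\tau\geq0.
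\end{split}
\end{equation}
The constants $\delta$, $\kappa$, $\Lambda$ are now fixed.

\subsection{Punctures}

\begin{lem}\label{lem:puncture}
A holomorphic map $w$ on a punctured neighbourhood of $0$ in $\C$ or in
$\Hp$ with $|z|\,|\rmd w(z)|\leq\delta$ extends smoothly over $0$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:decay}, applied to $w(\rme^{s+\rmi t})$ with $a=-\infty$,
gives $|\rmd w(z)|=O(|z|^{\kappa-1})$. Hence $w$ extends continuously, with
$w(0)\in K_L$ in the case of $\Hp$. The extension is of class $W^{1,p}$ for
$2<p<2/(1-\kappa)$, so (Regularity) applies.
\end{proof}


\section{All bubbles at once}\label{sec:grid}

A {\bf weak limit} of $u^\nu$ is a non-degenerate tree of maps $\bfu$,
together with transformations $\varphi^\nu_\alpha$ as in
Section~\ref{subsec:conv}, such that (Rescaling) holds and
\begin{itemize}
\item {\bf (W1):} $u^\nu_\alpha\to u_\alpha$ in $C^\infty_\loc$ on
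$\Sigma_\alpha\setminus F_\alpha$ for some finite set
$F_\alpha\supset Z_\alpha$.
\item {\bf (W2):} $\limsup_\nu E(u^\nu)\leq E(\bfu)$.
\end{itemize}
We do not ask for (Matching) or (Stability). This section proves:

\begin{prop}\label{prop:weak}
Every bounded sequence of holomorphic discs with bounded energy has a
subsequence with a weak limit.
\end{prop}

\subsection{The grid}

\begin{lem}\label{lem:grid}
Let $u$ be a holomorphic disc with $E(u)\leq\ell\,\hbar(\delta/4)$ for an
integer $\ell\geq2$. There are numbers $x_1<\dots<x_\ell$ and
$0=y_1<\dots<y_\ell$ such that the grid $P=\{x_j+\rmi y_k\}$ satisfies
\begin{equation}\label{eq:grid}
\dist(z,P)\,|\rmd u(z)|\leq\delta/2\qquad\text{for all }z\in\Hp.
\end{equation}
\end{lem}

\begin{proof}
The energy of $u$ on $\{\re z<x\}$ is continuous in $x$. So we can choose
the $x_j$ such that the lines $\re z=x_j$ cut $\Hp$ into pieces of energy at
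most $\hbar(\delta/4)$. In fact $\ell-1$ lines suffice, and further lines do
no harm. Choose the lines $\im z=y_k$ in the same way.

Let $r=\dist(z,P)/2>0$. If $B_r(z)$ met a line of each family, their
crossing point would be at distance less than $2r$ from $z$. So $B_r(z)$
lies in a single piece of one of the two subdivisions.
Lemma~\ref{lem:small} gives $r|\rmd u(z)|\leq\delta/4$.
\end{proof}

Choose one $\ell$ for all $u^\nu$ and let $P^\nu$ be the resulting grids.
Each index pair $(j,k)$ defines a sequence $p=(p^\nu)$ of grid points. From
now on $P$ denotes the set of these $\ell^2$ sequences. We call $p$
{\bf real} if $k=1$. Observe that $p\in P$ implies $\re p\in P$. This
property will separate the spheres from the boundary.

\subsection{Clusters}

In each non-empty subset $\alpha\subset P$ choose a {\bf centre}
$c_\alpha\in\alpha$, real if possible. Put
\[
r^\nu_\alpha=\max_{p,q\in\alpha}|p^\nu-q^\nu|,\qquad
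d^\nu_\alpha=\min_{q\in P\setminus\alpha}|q^\nu-c^\nu_\alpha|,
\]
with $d^\nu_P=\infty$. If $c_\alpha$ is not real, then
$\re c_\alpha\notin\alpha$, and therefore
\begin{equation}\label{eq:height}
d^\nu_\alpha\leq\im c^\nu_\alpha.
\end{equation}
For $\#\alpha\geq2$ define
\[
\varphi^\nu_\alpha(z)=c^\nu_\alpha+r^\nu_\alpha z.
\]
Pass to a subsequence such that the finitely many limits
\[
z_\alpha(p)=\lim_{\nu\to\infty}(\varphi^\nu_\alpha)^{-1}(p^\nu)\in\CP,
\qquad p\in P,\quad\#\alpha\geq2,
\]
exist. The set $z_\alpha(\alpha)\subset\C$ contains $0$ and has diameter
$1$.

Call $\alpha$ a {\bf cluster} if $r^\nu_\alpha/d^\nu_\alpha\to0$. The set
$P$ and the singletons are clusters. If two clusters $\alpha,\beta$ meet
and $\alpha\not\subset\beta$, then
$r^\nu_\alpha\geq d^\nu_\beta-r^\nu_\beta$, so that
$r^\nu_\beta/r^\nu_\alpha\to0$. This cannot also hold with the roles
exchanged. Hence two clusters are nested or disjoint. It also follows that
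$z_\alpha$ is constant on each cluster $\beta\subsetneq\alpha$.

Let $\alpha$ be a cluster with $\#\alpha\geq2$. The map
$z_\alpha\colon\alpha\to\C$ has at least two non-empty fibres, which we call
the {\bf children} of $\alpha$. For each child $\beta$ we have
\begin{equation}\label{eq:child}
\frac{r^\nu_\beta}{r^\nu_\alpha}\longrightarrow0,\qquad
\frac{d^\nu_\beta}{r^\nu_\alpha}\longrightarrow
\min_{q\in\alpha\setminus\beta}|z_\alpha(q)-z_\alpha(c_\beta)|\in(0,\infty).
\end{equation}
So the children are clusters, and they are precisely the maximal clusters
properly contained in $\alpha$.

\subsection{The tree}

Let $V$ be the set of clusters with at least two elements. Joining each
$\alpha\in V$ to its children in $V$ gives a tree with root $P$. Put
$\Sigma_\alpha=\D$ if $c_\alpha$ is real and $\Sigma_\alpha=\CP$ otherwise.
Then $\varphi^\nu_\alpha$ preserves $\Sigma_\alpha$. For a child
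$\beta\in V$ of $\alpha$ put
\[
z_{\alpha\beta}=z_\alpha(c_\beta),\qquad z_{\beta\alpha}=\infty.
\]

The nodal points on $\Sigma_\alpha$ are distinct. The root is a disc. If a
child $\beta$ is a disc, then so is its parent $\alpha$, and both nodal
points lie on the boundary. If $\beta$ is a sphere and $\alpha$ is a disc,
then $\im z_{\alpha\beta}>0$ by \eqref{eq:height} and \eqref{eq:child}. So
the rules of Section~\ref{subsec:stable} are satisfied. By
\eqref{eq:child},
\[
\varphi^\nu_{\alpha\beta}(z)
=\frac{c^\nu_\beta-c^\nu_\alpha}{r^\nu_\alpha}
+\frac{r^\nu_\beta}{r^\nu_\alpha}\,z\longrightarrow z_{\alpha\beta}
\]
locally uniformly on $\C$. This gives \eqref{eq:cover}, and hence
(Rescaling).

\subsection{The maps}

Let $F_\alpha=z_\alpha(\alpha)\cup\{\infty\}$. If $\alpha$ is a sphere,
then $\im c^\nu_\alpha/r^\nu_\alpha\to\infty$ by \eqref{eq:height}, so
$u^\nu_\alpha$ is eventually defined on each compact subset of $\C$.
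Inequality \eqref{eq:grid} is invariant under affine rescaling. It therefore
bounds $\rmd u^\nu_\alpha$ on compact subsets of
$\Sigma_\alpha\setminus F_\alpha$. By (Compactness) we may assume that, for
every $\alpha\in V$, the sequence $u^\nu_\alpha$ converges there to a
holomorphic map $u_\alpha$. The limit satisfies
\[
\dist\big(z,z_\alpha(\alpha)\big)\,|\rmd u_\alpha(z)|\leq\delta/2.
\]
Lemma~\ref{lem:puncture} extends $u_\alpha$ over $F_\alpha$. At $\infty$ one
uses the coordinate $-1/z$, which leaves $|z|\,|\rmd u_\alpha(z)|$ unchanged.
This proves (W1).

\subsection{The energy}

For $R\geq2$ and any cluster $\beta$, including $P$ and the singletons, let
\[
A^\nu_\beta(R)=\big\{z\in\Hp:Rr^\nu_\beta<|z-c^\nu_\beta|<d^\nu_\beta/R\big\}.
\]
This is a half-annulus centred on the real axis or, by \eqref{eq:height}, a
full annulus in the interior of $\Hp$. On $A^\nu_\beta(2)$ we have
$|z-c^\nu_\beta|\leq2\dist(z,P^\nu)$. So by \eqref{eq:grid} the map
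$w(s,t)=u^\nu(c^\nu_\beta+\rme^{s+\rmi t})$ satisfies $|\rmd w|\leq\delta$ on
the corresponding strip or cylinder. Now \eqref{eq:decay} gives
\begin{equation}\label{eq:annuli}
E\big(u^\nu;A^\nu_\beta(R)\big)\leq\Lambda\delta^2(R/2)^{-2\kappa}.
\end{equation}

Suppose that $z\in\Hp\setminus P^\nu$ lies in none of the $A^\nu_\beta(R)$.
Then every cluster $\beta$ satisfies
\[
|z-c^\nu_\beta|\leq Rr^\nu_\beta\qquad\text{or}\qquad
|z-c^\nu_\beta|\geq d^\nu_\beta/R.
\]
The first inequality holds for $P$ and fails for singletons. Let $\alpha$ be
a minimal cluster for which it holds. Then $\alpha\in V$, and the second
inequality holds for all children of $\alpha$. By \eqref{eq:child}, for
large $\nu$ the point $(\varphi^\nu_\alpha)^{-1}(z)$ lies in a compact subset
of $\Sigma_\alpha\setminus F_\alpha$ that depends only on $\alpha$ and $R$.
Hence (W1) and \eqref{eq:annuli} give
\[
\limsup_{\nu\to\infty}E(u^\nu)\leq\sum_{\alpha\in V}E(u_\alpha)
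+O(R^{-2\kappa}).
\]
Letting $R\to\infty$ proves (W2), and with it
Proposition~\ref{prop:weak}.\qed


\section{Necks shrink}\label{sec:necks}

In this section we deduce Theorem~\ref{main}. Until
Section~\ref{subsec:stab}, $\bfu$ is an arbitrary weak limit of a bounded
sequence $u^\nu$. We always fix a small $\eps>0$ first and then take $\nu$
large. Small means in particular that, on each $\Sigma_\alpha$, the closed
$3\eps$-discs about the points of $F_\alpha$ are disjoint, and that those
about interior points miss the boundary.

\subsection{Cores and necks}\label{subsec:cores}

By \eqref{eq:cover} the set $D^\nu_{\alpha\beta}\cap D^\nu_{\beta\alpha}$ is
an annulus bounded by two disjoint circles. Define the {\bf core} of a
vertex and the {\bf neck} of an edge by
\[
C^\nu_\alpha(\eps)=\D\setminus\bigcup_\beta D^\nu_{\alpha\beta}(\eps),\qquad
N^\nu_{\alpha\beta}(\eps)
=\D\cap D^\nu_{\alpha\beta}(\eps)\cap D^\nu_{\beta\alpha}(\eps).
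\]
These sets form a partition of $\D$. To see this, fix $z\in\CP$ and draw an
arrow from $\alpha$ to a neighbour $\beta$ whenever
$z\in D^\nu_{\alpha\beta}$. Each vertex emits at most one arrow, and by
\eqref{eq:cover} each edge carries at least one. A tree has one more vertex
than it has edges. Counting the arrows in two ways therefore gives
\[
\#\{\text{vertices that emit no arrow}\}
+\#\{\text{edges that carry two arrows}\}=1,
\]
which is the assertion.

Following the arrows from any vertex leads to this exceptional vertex or
edge. Hence $D^\nu_{\alpha\beta}$ contains the cores of the vertices of
$T_{\alpha\beta}$ and misses all other cores.

If $\alpha$ is a disc and $\beta$ is a sphere, then $D^\nu_{\alpha\beta}$
lies in the interior of $\D$. So if the arrows lead to a sphere, or to an
edge that contains a sphere, then $z$ is an interior point of $\D$. It
follows that
\[
C^\nu_\alpha(\eps)=\varphi^\nu_\alpha\Big(\Sigma_\alpha\setminus
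\bigcup_\beta D_\eps(z_{\alpha\beta})\Big)
\]
for all $\alpha$, and that the necks of interior nodes are full annuli. The
two circles that belong to a boundary node are orthogonal to $\partial\D$.
Thus every neck is conformally of the form $(a,b)\times S$.

\subsection{Convergence}

\begin{lem}\label{lem:conv}
A weak limit satisfies {\rm(Map)} and {\rm(Energy)}, and
\begin{equation}\label{eq:neck}
\limsup_{\nu\to\infty}E\big(u^\nu;N^\nu_{\alpha\beta}(\eps)\big)=O(\eps^2).
\end{equation}
\end{lem}

\begin{proof}
Let $Q_\alpha=\Sigma_\alpha\setminus\bigcup_{z\in F_\alpha}D_\eps(z)$. The
sets $\varphi^\nu_\alpha(Q_\alpha)\subset C^\nu_\alpha$ are pairwise
disjoint. By (W1) the energy of $u^\nu$ on $\varphi^\nu_\alpha(Q_\alpha)$
tends to $E(u_\alpha)-O(\eps^2)$. By (W2) the complement $X^\nu\subset\D$ of
these sets satisfies
\[
\limsup_{\nu\to\infty}E(u^\nu;X^\nu)=O(\eps^2).
\]
The necks lie in $X^\nu$, which proves \eqref{eq:neck}.

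For $z\in F_\alpha\setminus Z_\alpha$ the set
$\varphi^\nu_\alpha(D_\eps(z)\cap\Sigma_\alpha)$ lies in $X^\nu$ as well. For
small $\eps$, Lemma~\ref{lem:small} therefore bounds $\rmd u^\nu_\alpha$
uniformly near $z$. By (Compactness) every subsequence of $u^\nu_\alpha$ has
a further subsequence that converges near $z$, and the limit can only be
$u_\alpha$. This proves (Map).

Finally, $\D\cap D^\nu_{\alpha\beta}(\eps)$ consists of the sets
$\varphi^\nu_\gamma(Q_\gamma)$ with $\gamma\in T_{\alpha\beta}$ and a subset
of $X^\nu$. So the upper and lower limits of
$E(u^\nu;D^\nu_{\alpha\beta}(\eps))$ are both
$E_{\alpha\beta}(\bfu)+O(\eps^2)$. By (Map) their difference does not depend
on $\eps$, so it vanishes. This proves (Energy).
\end{proof}

\begin{lem}\label{lem:connect}
For a weak limit,
\[
\lim_{\eps\to0}\,\limsup_{\nu\to\infty}\,
\diam u^\nu\big(N^\nu_{\alpha\beta}(\eps)\big)=0.
\]
In particular, a weak limit satisfies {\rm(Matching)}.
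\end{lem}

\begin{proof}
Identify $N^\nu_{\alpha\beta}(3\eps)$ with $(a,b)\times S$. We first check
that
\begin{equation}\label{eq:margin}
N^\nu_{\alpha\beta}(\eps)\subset(a+1,b-1)\times S
\end{equation}
for large $\nu$. Apply $(\varphi^\nu_\alpha)^{-1}$, and use a stereographic
coordinate centred at $z_{\alpha\beta}$ in which $D_{3\eps}(z_{\alpha\beta})$
is the unit disc. Then $D_\eps(z_{\alpha\beta})$ has radius at most $1/3$.
The annulus $D^\nu_{\alpha\beta}(3\eps)\cap D^\nu_{\beta\alpha}(3\eps)$
becomes the unit disc with a round hole, and by (Rescaling) the hole shrinks
to $0$. So the annulus is made concentric by automorphisms of the unit disc
that tend to the identity. Since $\ln3>1$, this proves \eqref{eq:margin} at
one end. The other end is treated in the same way.

Let $0<\eta\leq\delta$. By \eqref{eq:neck} the energy on $(a,b)\times S$ is
at most $\hbar(\eta)$ if $\eps$ is small and $\nu$ is large. A ball of
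radius $1$ in $\R\times S$ is embedded and meets at most one boundary line.
So Lemma~\ref{lem:small} bounds the derivative by $\eta$ on
$(a+1,b-1)\times S$. By \eqref{eq:decay} and \eqref{eq:margin} the image of
$N^\nu_{\alpha\beta}(\eps)$ has diameter at most $\Lambda\eta$.

By (Map) the two ends of this neck are eventually mapped to within
$O(\eps)$ of $u_\alpha(z_{\alpha\beta})$ and $u_\beta(z_{\beta\alpha})$,
respectively. So these two points agree.
\end{proof}

\subsection{Stability}\label{subsec:stab}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(i)}]
If almost all $u^\nu$ are constant, a subsequence converges to a constant
disc. Otherwise we may assume that no $u^\nu$ is constant, so that
$E(u^\nu)>\hbar(1)$. Pass to the subsequence given by
Proposition~\ref{prop:weak}. Among its weak limits choose one, $\bfu$, with
the least number of vertices. By Lemmas \ref{lem:conv} and
\ref{lem:connect} only (Stability) remains to be considered.

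Suppose that it fails at $\alpha$. Then $u_\alpha$ is constant. By (W2) some
component is non-constant, so $\alpha$ has a neighbour. There are three
possibilities.

\begin{itemize}
\item[(a)] The vertex $\alpha$ has one nodal point, and this is a boundary
point if $\alpha$ is a disc. Delete $\alpha$.

\item[(b)] The vertex $\alpha$ has two nodal points, and both are boundary
points if $\alpha$ is a disc. Delete $\alpha$ and join its neighbours
$\beta,\gamma$ by an edge with $z_{\beta\gamma}=z_{\beta\alpha}$ and
$z_{\gamma\beta}=z_{\gamma\alpha}$. The new edge satisfies (Rescaling),
because
$\varphi^\nu_{\beta\gamma}=\varphi^\nu_{\beta\alpha}\circ\varphi^\nu_{\alpha\gamma}$
and $z_{\alpha\gamma}\neq z_{\alpha\beta}$. Since the discs form a subtree,
$\beta$ and $\gamma$ are both discs exactly when $\alpha$ is a disc.

\item[(c)] The vertex $\alpha$ is a disc whose only nodal point is interior.
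\end{itemize}

In cases (a) and (b) we obtain a tree of maps, and (W1) and (W2) are
unaffected. This contradicts minimality.

In case (c) the vertex $\alpha$ is the only disc, and hence the only
unstable vertex. Let $\beta$ be the adjacent sphere, rotated so that
$z_{\beta\alpha}=\infty$. By (Matching) we have $u_\beta(\infty)\in L$.
Delete $\alpha$ and declare $\beta$ to be pointed. The sets $Z_\gamma$ of the
remaining vertices do not change, so the result is a stable map. Conditions
(Rescaling) and (Energy) for the deleted edge give (Pointed), because
$z_{\alpha\beta}$ is an interior point and
$E_{\beta\alpha}(\bfu)=E(u_\alpha)=0$. All other conditions persist.
\end{proof}

\subsection{The homotopy class}\label{subsec:homotopy}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(ii)}]
It suffices to show that every subsequence has a further subsequence for
which the statement holds. Conditions (Map), (Energy) and (Pointed), applied
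at one disc or at the pointed sphere, give $E(u^\nu)\to E(\bfu)$. So in the
non-degenerate case $\bfu$ is a weak limit.

In the degenerate case we restore the constant disc. Let $\beta$ be the
pointed sphere. Add a disc $\alpha$ with $z_{\alpha\beta}=\rmi$ and
$z_{\beta\alpha}=\infty$, and choose automorphisms $\varphi^\nu_\alpha$ of
$\D$ with $\varphi^\nu_\alpha(\rmi)=\varphi^\nu_\beta(0)$. The maps
$\varphi^\nu_{\alpha\beta}$ send $0$ to $\rmi$ and eventually send each
compact subset of $\C$ into $\D$. By the Schwarz lemma they converge to
$\rmi$, which is (Rescaling). By (Pointed) the energy of $u^\nu_\alpha$ then
tends to zero on compact subsets of $\D\setminus\{\rmi\}$. By
Lemma~\ref{lem:small} and (Compactness) a subsequence converges there to a
constant $u_\alpha$. We have obtained a weak limit, and the constant is
$u_\beta(\infty)$ by Lemma~\ref{lem:connect}.

Thus Section~\ref{subsec:cores} applies in both cases. Define a pinching map
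$\sigma^\nu\colon\D\to\Sigma$ as follows. On the core $C^\nu_\alpha(\eps)$ let
it be $(\varphi^\nu_\alpha)^{-1}$. Cut each neck
$N^\nu_{\alpha\beta}(\eps)=(a,b)\times S$ in the middle. On the half next to
$C^\nu_\alpha(\eps)$ extend $\sigma^\nu$ by sending the segments
$t=\mathrm{const}$ to the radii of $D_\eps(z_{\alpha\beta})\cap\Sigma_\alpha$,
so that the middle goes to the node. Using (Map) on the cores and
Lemma~\ref{lem:connect} on the necks we get
\begin{equation}\label{eq:uniform}
\lim_{\eps\to0}\,\limsup_{\nu\to\infty}\,
\sup_\D\,\dist(u^\nu,\bfu\circ\sigma^\nu)=0.
\end{equation}
Two maps $(\D,\partial\D)\to(K_M,K_L)$ that are uniformly close enough are
homotopic as maps to $(M,L)$. Indeed, they can be joined by the short
geodesics of a metric for which a neighbourhood of $K_L$ in $L$ is totally
geodesic. Hence $u^\nu$ is homotopic to $\bfu\circ\sigma^\nu$ for a fixed
small $\eps$ and all large $\nu$.
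\end{proof}


\section{Generalizations}\label{sec:general}

\subsection{Hermitian metrics}

The form $\omega$ entered only through the metric. So the proof applies to
any almost complex manifold with a $J$-invariant metric, if the energy is
defined as $\int|\rmd u|^2$. The theorems of \cite{is99,is02} likewise need
no symplectic form. In particular $M$ may have a boundary, because $J$ and
the metric extend over an attached collar.

\subsection{Varying almost complex structures}

As in \cite{fz}, the discs $u^\nu$ may be $J^\nu$-holomorphic, where
$J^\nu\to J$ in $C^\infty_\loc$. Discard finitely many terms, so that all
$J^\nu$ are tamed along $K_M$ and $L$ is totally real for them along $K_L$.
The set $\{J^\nu\}\cup\{J\}$ is compact. In the proofs of Lemmas
\ref{lem:small} and \ref{lem:decay} we may therefore assume that the
structures of the counterexamples converge. So $\hbar(\eta)$, $\delta$ and
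$\kappa$ can be chosen uniformly, and the rest of the argument is unchanged.

\subsection{Convergence of images}

Pinching maps are surjective. So \eqref{eq:uniform} also shows that the
images of a bounded Gromov convergent sequence converge to the image of the
limit in the Hausdorff distance.


\begin{thebibliography}{99}

\bibitem{behwz}
F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder,
Compactness results in symplectic field theory,
\emph{Geom. Topol.} {\bf 7} (2003), 799--888.

\bibitem{dhr}
O. Druet, E. Hebey, F. Robert,
\emph{Blow-up theory for elliptic PDEs in Riemannian geometry},
Math. Notes {\bf 45}, Princeton Univ. Press, 2004.

\bibitem{fr}
U. Frauenfelder,
Gromov convergence of pseudoholomorphic disks,
\emph{J. Fixed Point Theory Appl.} {\bf 3} (2008), 215--271.

\bibitem{fz}
U. Frauenfelder, K. Zehmisch,
Gromov compactness for holomorphic discs with totally real boundary
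conditions,
\emph{J. Fixed Point Theory Appl.} {\bf 17} (2015), 521--540;
arXiv:1403.6139.

\bibitem{fu}
U. Fuchs, Ph.D. thesis, as cited in \cite{fz}.

\bibitem{fm}
W. Fulton, R. MacPherson,
A compactification of configuration spaces,
\emph{Ann. of Math.} {\bf 139} (1994), 183--225.

\bibitem{groman}
Y. Groman,
A thick-thin decomposition of $J$-holomorphic curves,
arXiv:1311.7564.

\bibitem{gromov}
M. Gromov,
Pseudo holomorphic curves in symplectic manifolds,
\emph{Invent. Math.} {\bf 82} (1985), 307--347.

\bibitem{hw}
D. Haussler, E. Welzl,
$\eps$-nets and simplex range queries,
\emph{Discrete Comput. Geom.} {\bf 2} (1987), 127--151.

\bibitem{is99}
S. Ivashkovich, V. Shevchishin,
Gromov compactness theorem for stable curves,
arXiv:math/9903047.

\bibitem{is02}
S. Ivashkovich, V. Shevchishin,
Reflection principle and $J$-complex curves with boundary on totally real
immersions,
\emph{Commun. Contemp. Math.} {\bf 4} (2002), 65--106.

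\bibitem{isu}
S. Ivashkovich, A. Sukhov,
Schwarz reflection principle, boundary regularity and compactness for
$J$-complex curves,
arXiv:0711.1737.

\bibitem{ko}
M. Kontsevich,
Enumeration of rational curves via torus actions,
in: \emph{The moduli space of curves}, Progr. Math. {\bf 129},
Birkh\"auser, 1995, 335--368.

\bibitem{la}
P. Laurain,
Concentration of CMC surfaces in a 3-manifold,
arXiv:2211.11813.

\bibitem{ms}
D. McDuff, D. Salamon,
\emph{$J$-holomorphic curves and symplectic topology},
Amer. Math. Soc. Colloq. Publ. {\bf 52}, 2004.

\bibitem{su}
J. Sacks, K. Uhlenbeck,
The existence of minimal immersions of $2$-spheres,
\emph{Ann. of Math.} {\bf 113} (1981), 1--24.

\bibitem{sch}
R. Schoen,
Analytic aspects of the harmonic map problem,
in: \emph{Seminar on nonlinear partial differential equations},
MSRI Publ. {\bf 2}, Springer, 1984, 321--358.

\bibitem{si}
L. Simon,
Asymptotics for a class of non-linear evolution equations, with
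applications to geometric problems,
\emph{Ann. of Math.} {\bf 118} (1983), 525--571.

\bibitem{sw}
M. Swaminathan,
Quantitative Gromov compactness,
arXiv:2104.11771.

\bibitem{ye}
R. Ye,
Gromov's compactness theorem for pseudo holomorphic curves,
\emph{Trans. Amer. Math. Soc.} {\bf 342} (1994), 671--694.

\end{thebibliography}

\end{document}
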